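\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Perf}{{\rm Perf}^{\Lambda}}
\newcommand{\THH}{{\rm THH}}
\newcommand{\co}{{\rm co}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\cotens}{\mathbin{\Box}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{The degeneration theorem for Hopf cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Cyclic homology is the de Rham theory of noncommutative spaces, and Hopf
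cyclic homology is its version for spaces with a symmetry. The latter
began with the work of Connes and Moscovici \cite{CM} and received its
coefficients, the stable anti-Yetter--Drinfeld (SAYD) modules, in
\cite{HKRS}. Kaygun \cite{Kay} derived all of its variants from one
para-cyclic object, and proposed as the next task to find out which
theorems of the ordinary theory survive in the presence of a symmetry.
There are now results on excision, Morita invariance and homotopy
invariance \cite{KK1,KK2,Sha,Voi}. These compare the homology of
different algebras. In this paper we extend to Hopf cyclic homology the
theorem which gives the ordinary theory its Hodge theory.

That theorem was conjectured by Kontsevich and Soibelman \cite{KS} and
proved by Kaledin \cite{Kal1,Kal2}. It says that for a smooth and proper
differential graded (dg) algebra in characteristic zero, the spectral
sequence from Hochschild homology to periodic cyclic homology
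degenerates. It is not a formal statement, and its natural extensions to
algebras which are only smooth or only proper are false \cite{Efi}. A
finite group of symmetries can be absorbed into a crossed product. For a
group of positive dimension, or for a quantum group, the category of
equivariant modules has no generator and Kaledin's theorem does not apply
to it. The closest result we know is due to Halpern-Leistner and
Pomerleano \cite{HLP}. They prove degeneration by geometric methods for
equivariant sheaves and matrix factorizations on a large class of
varieties, not necessarily proper, with an action of a reductive group.

We prove degeneration for arbitrary smooth and proper dg algebras and
arbitrary SAYD coefficients, over the following Hopf algebras $H$:
\begin{quote}
\begin{tabular}{ll}
$\C{O}(G)$ & functions on a connected reductive group $G$,\\
$\C{O}_q(G)$ & functions on a semisimple quantum group, $q>0$.
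\end{tabular}
\end{quote}
Let $A$ be a dg $H$-comodule algebra which is smooth and proper once the
coaction is forgotten, and let $M$ be any SAYD module. Our main result
(Theorems~\ref{thm:Main} and~\ref{thm:Final}) is that the spectral
sequence of the pair $(A,M)$ degenerates, so that
\begin{equation}\label{eq:Intro}
 HC^H_n(A,M)\cong\bigoplus_{i\geq0}HH^H_{n-2i}(A,M),\qquad
 HP^H_n(A,M)\cong\bigoplus_{i\in\B{Z}}HH^H_{n+2i}(A,M).
\end{equation}
When $G$ is simply connected we also determine the dependence on the
coefficient. There is a single bounded complex $P$ of finitely generated
projective modules over the representation ring $R$ of $G$ such that
\begin{equation}\label{eq:Intro2}
 HH^H_n(A,M)\cong H_n(P\otimes_RM^{\co})
\end{equation}
for every $M$, where $M^{\co}$ is the space of coinvariants. The isomorphisms
\eqref{eq:Intro} and \eqref{eq:Intro2} can be chosen naturally in $M$.

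The known proofs of Kaledin's theorem use reduction modulo a prime. Our
categories of comodules do not remain semisimple modulo any prime, and a
general coefficient has no Frobenius. We therefore reduce only the action
of a maximal torus. For a torus we lift the algebra to the sphere spectrum
and use the cyclotomic Frobenius. This idea is taken from the proofs of
Kaledin's theorem by Mathew \cite{Mat} and by Kaledin, Konovalov and
Magidson \cite{KKM}. Our observation is that the Frobenius is {\em linear}
over the representation ring of the torus, so that it acts on homology
with any coefficients. The result for the torus forces all nonzero weights
in the twisted Hochschild homology of $A$ to vanish. This in turn shows
that the universal para-cyclic object of $A$ is built from coinvariants.
For classical groups the last step is a form of Kempf's descent lemma
\cite{DN}. For quantum groups it rests on the classification of
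Harish-Chandra modules by Joseph and Letzter \cite{JL,VY}. We do not know
whether degeneration holds over every cosemisimple Hopf algebra.

The paper is organized as follows. In Section~\ref{sec:Universal} we
express the Hopf cyclic complexes of $A$ through one universal complex.
Section~\ref{sec:Mixed} contains three lemmas on mixed complexes. In
Section~\ref{sec:Graded} we prove degeneration for algebras graded by an
abelian group. In Section~\ref{sec:Approximation} we prove the main theorem
for all cosemisimple Hopf algebras with a {\em detecting torus}
(Definition~\ref{defn:Detecting}). In Section~\ref{sec:Examples} we show
that classical and quantum groups have such tori, and we give applications
to twisted cyclic homology.

Throughout, $k$ is a field of characteristic zero and $H$ is a cosemisimple
Hopf algebra over $k$. Its antipode $S$ is then bijective. Complexes are
graded homologically and may be unbounded. We suppress Koszul signs and
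the summation in Sweedler's notation. A unital dg algebra $A$ is
{\em proper} if its total homology is finite dimensional, and {\em smooth}
if $A$ is a perfect $A$-bimodule.

\section{Coefficients and the universal complex}\label{sec:Universal}

\begin{definition}
A {\em left anti-Yetter--Drinfeld (AYD) module} is a left $H$-module and
left $H$-comodule $M$ such that
\[ (hm)_{(-1)}\otimes(hm)_{(0)}
   =h_{(1)}m_{(-1)}S^{-1}(h_{(3)})\otimes h_{(2)}m_{(0)}. \]
It is an {\em SAYD module} if in addition $m_{(-1)}m_{(0)}=m$. A {\em right
AYD module} is a right $H$-module and right $H$-comodule $Y$ such that
\[ (yh)_{(0)}\otimes(yh)_{(1)}
   =y_{(0)}h_{(2)}\otimes S^{-1}(h_{(1)})y_{(1)}h_{(3)}. \]
We write $M^\co$ and $Y^\co$ for the spaces of coinvariants.
\end{definition}

\begin{example}
Let $H_\ad$ be $H$ with the left regular action and the coaction
$h\mapsto h_{(1)}S^{-1}(h_{(3)})\otimes h_{(2)}$. This is an SAYD module.
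Its coinvariants form the subalgebra
\[ R:=\{h\in H:\ h_{(1)}\otimes h_{(2)}=h_{(2)}\otimes h_{(1)}\}. \]
The morphisms from $H_\ad$ to a left AYD module $M$ are the maps
$h\mapsto hm$ with $m\in M^\co$. In particular $R$ acts on $H_\ad$ from the
right by morphisms, and $M^\co$ is a left $R$-module.
\end{example}

\begin{example}
For a right comodule $X$ let $Q(X):=X\otimes H$, with the right regular
action and the coaction
\[ x\otimes h\longmapsto
   x_{(0)}\otimes h_{(2)}\otimes S^{-1}(h_{(1)})x_{(1)}h_{(3)}. \]
The functor $Q$ is left adjoint to the forgetful functor from right AYD
modules to comodules. As $H$ is cosemisimple, $Q(X)$ is projective. The
endomorphisms of $Q(k)$ are the left multiplications by elements of $R$.
\end{example}

We denote the cotensor product over $H$ by $\cotens$. For a right AYD
module $Y$ and a left AYD module $M$, let $\br{Y,M}$ be the image of
$Y\cotens M$ in $Y\otimes_HM$. This is an additive functor of both
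variables, and it preserves direct sums.

\begin{lemma}\label{lem:Bracket}
Under the identification $Q(X)\otimes_HM=X\otimes M$ one has
$\br{Q(X),M}=X\cotens M$.
\end{lemma}

\begin{proof}
Since $x\mapsto x\otimes1$ is colinear, $X\cotens M$ lies in
$\br{Q(X),M}$. Conversely, an element $x\otimes h\otimes m$ of
$Q(X)\cotens M$ satisfies
\[ x_{(0)}\otimes h_{(2)}\otimes S^{-1}(h_{(1)})x_{(1)}h_{(3)}\otimes m
  =x\otimes h\otimes m_{(-1)}\otimes m_{(0)}. \]
Apply $x\otimes h\otimes g\otimes m\mapsto
x\otimes h_{(1)}gS^{-1}(h_{(3)})\otimes h_{(2)}m$ to both sides. Using
$h_{(2)}S^{-1}(h_{(1)})=\varepsilon(h)$ twice we get
$x_{(0)}\otimes x_{(1)}\otimes hm=x\otimes(hm)_{(-1)}\otimes(hm)_{(0)}$.
Thus $x\otimes hm$ is in $X\cotens M$.
\end{proof}

\begin{definition}
Let $A$ be a dg algebra in right $H$-comodules and $M$ a left $H$-module.
Put $T_n(A,M):=A^{\otimes n+1}\otimes M$ and
\[ \tau(a^0\otimes\cdots\otimes a^n\otimes m):=
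   a^n_{(0)}\otimes a^0\otimes\cdots\otimes a^{n-1}\otimes a^n_{(1)}m. \]
The faces $\partial_0,\dots,\partial_{n-1}$ multiply adjacent factors of
$A$, the last face is $\partial_0\tau$, and the degeneracies insert units.
Up to left--right conventions this is the universal para-cyclic object of
\cite{Kay}. If $M$ is an SAYD module then
\[ C_n(A,M):=A^{\otimes n+1}\cotens M \]
is a cyclic subobject \cite{HKRS}. Let $(C(A,M),b,B)$ be its mixed complex,
totalized by direct sums, with the differential of $A$ included in $b$. Its
Hochschild, cyclic and periodic cyclic homology are $HH^H_*(A,M)$,
$HC^H_*(A,M)$ and $HP^H_*(A,M)$.
\end{definition}

For $M=H$ we have $T_n(A,H)=Q(A^{\otimes n+1})$, and the structure maps are
morphisms of right AYD modules. Only $\tau$ needs to be checked, and only
on elements $x\otimes a\otimes1$ with $x\in A^{\otimes n}$. The coaction
sends their image $a_{(0)}\otimes x\otimes a_{(1)}$ to
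\[ a_{(0)}\otimes x_{(0)}\otimes a_{(3)}\otimes
   S^{-1}(a_{(2)})a_{(1)}x_{(1)}a_{(4)}
  =a_{(0)}\otimes x_{(0)}\otimes a_{(1)}\otimes x_{(1)}a_{(2)}, \]
as required.

\begin{definition}
The {\em universal complex} $\C{P}(A)$ is the total Hochschild complex of
$T_\bullet(A,H)$. It is a complex of right AYD modules, and
Lemma~\ref{lem:Bracket} gives
\begin{equation}\label{eq:Bracket}
 (C(A,M),b)=\br{\C{P}(A),M}.
\end{equation}
\end{definition}

Recall that a complex is {\em K-projective} if all maps from it to acyclic
complexes are null-homotopic. A quasi-isomorphism between such complexes
is a homotopy equivalence.

\begin{lemma}\label{lem:Perfect}
The complex $\C{P}(A)$ is K-projective both as a complex of AYD modules and
as a complex of $H$-modules. If $A$ is smooth and proper then $\C{P}(A)$ is
a perfect complex of $H$-modules.
\end{lemma}

\begin{proof}
The filtration by simplicial degree is exhaustive and degreewise split,
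and its quotients are shifts of the complexes $Q(A^{\otimes n+1})$. Every
complex in the semisimple category of comodules is K-projective, and so is
every complex of vector spaces. The first assertion follows by adjunction.

The rule $a(x\otimes h)a'=a_{(0)}xa'\otimes a_{(1)}h$ makes $A\otimes H$ an
$A$-bimodule in right $H$-modules, and $\C{P}(A)$ is the bar complex for
$A\otimes^L_{A^e}(A\otimes H)$. If $A$ is smooth, this lies in the thick
subcategory generated by $A\otimes H$ in the derived category of $H$. If
$A$ is proper, $A\otimes H$ is perfect.
\end{proof}

\section{Degenerate and split mixed complexes}\label{sec:Mixed}

\begin{definition}
Let $(Z,b,B)$ be a mixed complex over a commutative ring $O$, let $u$ have
degree $-2$, and put $Z\br{n}:=(Z[u]/u^n,\,b+uB)$. We say that $Z$
{\em degenerates} if $H_*(Z\br{n})\to H_*(Z)$ is onto for all $n\geq1$.
Equivalently, all differentials in the spectral sequence of the $u$-adic
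filtration vanish. We say that $Z$ is {\em split} over $O$ if there are
$O$-linear endomorphisms $s_i$ of degree $2i$ such that
\[ s_0=id\qquad\text{and}\qquad bs_i+Bs_{i-1}=s_ib\quad\text{for }i\geq1. \]
We call $Z$ {\em perfect} if the complex $(Z,b)$ is perfect over $O$.
\end{definition}

Degeneration passes to retracts and is invariant under quasi-isomorphisms.
If $Z$ is split then $\sum s_iu^i$ conjugates $b$ into $b+uB$, and
$Z\otimes_ON$ is split, naturally in the $O$-module $N$. An ordinary
complex is regarded as a mixed complex with $B=0$. By a {\em finite
complex} we mean a bounded complex of finitely generated projective
modules.

\begin{lemma}\label{lem:Split}
Assume that $(Z,b)$ is homotopy equivalent to a finite complex $P$, and
that $Z\otimes_OV$ degenerates for every finite complex $V$. Then $Z$ is
split over $O$.
\end{lemma}

\begin{proof}
Make $E:=\Hom_O(Z,Z)$ a mixed complex with the operators $[b,\,\cdot\,]$
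and $B\circ(\,\cdot\,)$. It is quasi-isomorphic to
$\Hom_O(P,Z)=Z\otimes_OP^\vee$. Hence it degenerates and has bounded
homology. Choose $n$ with $H_j(E)=0$ for $j\geq2n-1$, and lift the class of
the identity to a cycle $\sum_{i<n}s_iu^i$ of $E\br{n}$. After adding a
boundary we have $s_0=id$. For $i\geq n$ the obstruction to finding $s_i$
is the class of $Bs_{i-1}$ in $H_{2i-1}(E)=0$.
\end{proof}

From now on $\Lambda$ is a finitely generated abelian group. Its group ring
$O[\Lambda]$ has the basis $e^\mu$, $\mu\in\Lambda$.

\begin{lemma}\label{lem:Specialize}
Let $O$ be a noetherian domain with fraction field $F$ and let $Z$ be a
perfect mixed complex over $O[\Lambda]$. If $Z\otimes_OF$ does not
degenerate, then neither does $Z\otimes^L_O\kappa(x)$ for all $x$ in a
nonempty open subset of ${\rm Spec}\,O$.
\end{lemma}

\begin{proof}
Choose $n$ such that the cokernel $N$ of $H_*(Z\br{n})\to H_*(Z)$ has
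$N\otimes_OF\neq0$. These three modules are finitely generated over
$O[\Lambda]$. By generic freeness they become free over $O[1/f]$ for some
$f\neq0$. Their formation then commutes with derived base change to the
residue fields $\kappa(x)$ of $O[1/f]$, and $N\otimes_O\kappa(x)\neq0$.
\end{proof}

\begin{lemma}\label{lem:Koszul}
Let $Z$ be a perfect mixed complex over $O=\B{F}_p[\Lambda]$. If
$Z\otimes_OV$ degenerates for every finite complex $V$ whose total homology
is finite dimensional over $\B{F}_p$, then $Z$ degenerates.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}=(x_1,\dots,x_d)$ be a maximal ideal and let $V_r$ be the
Koszul complex of $x_1^r,\dots,x_d^r$. The maps
$H_*(Z\br{n}\otimes_OV_r)\to H_*(Z\otimes_OV_r)$ are surjections of finite
groups, so their inverse limit over $r$ is onto. Since $Z\br{n}$ and $Z$
are perfect, this limit is the $\mathfrak{m}$-adic completion of
$H_*(Z\br{n})\to H_*(Z)$. As $\mathfrak{m}$ is arbitrary, the last map is
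onto.
\end{proof}

\section{The degeneration theorem for graded algebras}\label{sec:Graded}

A comodule algebra over $O[\Lambda]$ is an algebra with a $\Lambda$-grading.
We call this grading the {\em weight}. The definition of $\C{P}(A)$ makes
sense for a $\Lambda$-graded dg algebra over any commutative ring $O$,
which we always take to be cofibrant as a complex. We denote the result by
$\C{P}^\Lambda(A)$. It is the direct sum of the subcomplexes
$\C{P}^\Lambda(A)_\mu$ with terms
$(A^{\otimes n+1})_\mu\otimes O[\Lambda]$, on which $\tau^{n+1}=e^\mu$.

\begin{definition}
Let $W(A):=\C{P}^\Lambda(A)_0$. This is a mixed complex over $O[\Lambda]$.
\end{definition}

Let $\tilde A$ be the dg category whose objects are the elements of
$\Lambda$ and whose morphisms from $\alpha$ to $\beta$ are
$A_{\beta-\alpha}$. A chain $a^0\otimes\cdots\otimes a^n\otimes e^\alpha$ of
weight zero is a closed path in $\tilde A$ whose arrow $a^n$ starts at
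$\alpha$. Thus $W(A)$ is the ordinary mixed complex of $\tilde A$. By
Morita invariance it is quasi-isomorphic to that of the category
$\Perf(A)$ of compact graded $A$-modules. The action of $\Lambda$ on $W(A)$
is induced by the functors which shift weights.

We call a graded algebra proper if it is compact as a graded $O$-module,
and smooth if it is compact as a graded bimodule. Over a field these
conditions follow from the ungraded ones. For smoothness, note that
forgetting the grading has a right adjoint, which takes a graded bimodule
to the sum of its shifts. Hence the graded ${\rm RHom}(A,\,\cdot\,)$ is a
natural summand of the ungraded one, and it preserves direct sums.

\begin{lemma}\label{lem:Pairing}
Let $A$ be a smooth and proper $\Lambda$-graded dg algebra over $O$. Then
$W(A)$ is perfect over $O[\Lambda]$, and the functor
$\otimes^L_A\colon\Perf(A)\otimes\Perf(A^{op})\to\Perf(O)$ induces a perfect
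pairing
\[ W(A)\otimes^L_{O[\Lambda]}W(A^{op})\longrightarrow W(O)\simeq O[\Lambda]. \]
\end{lemma}

\begin{proof}
We use Shklyarov's argument \cite{Shk}, keeping track of weights. Let
$\C{D}$ be a small dg category with $\Lambda$-graded morphism complexes.
The $O[\Lambda]$-linear category $\C{D}\otimes O[\Lambda]$ has an
automorphism $\theta$ which fixes objects and multiplies a morphism of
weight $\mu$ by $e^\mu$. Let $\C{P}^\Lambda(\C{D})$ be its Hochschild complex
twisted by $\theta$. For an algebra this is the complex defined above.

Every graded functor commutes with $\theta$, and $\theta$ is compatible with
tensor products. Hochschild homology with coefficients in a bimodule is
Morita invariant and satisfies the K\"unneth formula. Therefore
$\C{P}^\Lambda$ is a symmetric monoidal functor from the Morita homotopy
category of graded dg categories to the derived category of graded
$O[\Lambda]$-modules, where the ring $O[\Lambda]$ has weight zero.

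In the source, $A$ is dualizable with dual $A^{op}$. The evaluation is
$\otimes^L_A$, which is defined since $A$ is proper. The coevaluation is
the diagonal bimodule, which is compact since $A$ is smooth. Hence
$\C{P}^\Lambda(A)$ is dualizable and its pairing with
$\C{P}^\Lambda(A^{op})$ is perfect. The pairing preserves weights and takes
values in weight zero. So it is the direct sum of perfect pairings between
the summands of weights $\mu$ and $-\mu$. Take $\mu=0$.
\end{proof}

We will also use $\Lambda$-graded associative algebras over an
$E_\infty$-ring $O$, with the same definitions of smooth and proper. For an
ordinary ring $O$ they are modelled by graded dg algebras. The next lemma
is the graded form of a theorem of To\"en \cite{Toe}, with the same proof.

\begin{lemma}\label{lem:Spread}
Let $O$ be a filtered colimit of $E_\infty$-rings $O_i$. Every smooth and
proper $\Lambda$-graded $O$-algebra $A$ is the base change of a smooth and
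proper $\Lambda$-graded $O_i$-algebra, for some $i$.
\end{lemma}

\begin{proof}
We use the following fact from \cite[Section 7.3.5]{Lur}. In a compactly
generated stable presentably symmetric monoidal $\infty$-category whose
compact objects are the dualizable ones, a smooth and proper algebra is
compact as an algebra, and a compact algebra is smooth. This applies to
graded modules over an $E_\infty$-ring.

Compact objects, and maps out of them, descend along filtered colimits of
base rings. So $A\simeq A_i\otimes_{O_i}O$ for a compact, hence smooth,
algebra $A_i$. Enlarging $i$ as needed, we descend the underlying module of
$A$ to a compact graded $O_i$-module $N$, the regular representation to an
algebra map $A_i\to\End(N)$, and the unit to a map of $A_i$-modules
$A_i\to N$. As $A_i$ is smooth, $N=A_i\otimes_{A_i}N$ lies in the thick
subcategory generated by the shifts of $A_i\otimes_{O_i}N$. So $A_i\to N$
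is a map of compact $A_i$-modules. It becomes an equivalence over $O$, and
therefore over some $O_j$. Then $A_i\otimes_{O_i}O_j$ is proper.
\end{proof}

We recall what we need about cyclotomic spectra from \cite{NS} and
\cite[Section 2]{Mat}. Fix a prime $p$. A cyclotomic spectrum is a spectrum
$X$ with an action of the circle $\B{T}$ and an equivariant map
$\varphi\colon X\to X^{tC_p}$ to its Tate construction.
\begin{enumerate}
\item Cyclotomic spectra form a stable presentably symmetric monoidal
$\infty$-category. Colimits and tensor products are computed on underlying
spectra. The Frobenius of $X\otimes X'$ is $\varphi\otimes\varphi$ followed
by the natural map $X^{tC_p}\otimes X'^{tC_p}\to(X\otimes X')^{tC_p}$.
\item Tensoring with the unit object gives every spectrum a {\em trivial}
cyclotomic structure. For $\B{F}_p$ the Frobenius of this structure is the
canonical ring map $\B{F}_p\to\B{F}_p^{tC_p}$. Each group
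$\pi_j\B{F}_p^{tC_p}$ is one dimensional.
\item $\THH$ is a symmetric monoidal functor from small stable idempotent
complete $\infty$-categories to cyclotomic spectra, and it preserves direct
sums. For a commutative ring $O$, the spectrum $\THH(\C{D})\otimes O$ is the
Hochschild homology of $\C{D}\otimes O$ over $O$, with its circle action.
\item If $Z$ is a complex of abelian groups with a circle action then
$Z^{tC_p}\simeq Z^{t\B{T}}/p$, by \cite[Lemma IV.4.12]{NS}.
\end{enumerate}
Complexes with a circle action are the same as mixed complexes, compatibly
with Hochschild homology, and $Z^{t\B{T}}$ is the periodic complex
\cite{Hoy}. We write $\B{S}$ for the sphere spectrum.

\begin{lemma}\label{lem:Frobenius}
Let $\B{A}$ be a smooth and proper $\Lambda$-graded algebra over
$\B{S}[1/N]$, let $p$ be a prime not dividing $N$, and put
$A:=\B{A}\otimes\B{F}_p$. Then $W(A)\otimes_{\B{F}_p[\Lambda]}V$ degenerates
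for every finite complex $V$ over $\B{F}_p[\Lambda]$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:Koszul} and~\ref{lem:Pairing} we may assume that $V$ has
finite dimensional total homology. Put
\[ \C{W}:=\THH(\Perf(\B{A})),\qquad\C{W}':=\THH(\Perf(\B{A}^{op})). \]
The group $\Lambda$ acts on both categories by shifting weights, so it acts
on $\C{W}$ and $\C{W}'$ by cyclotomic automorphisms. In other words they are
modules over $\B{S}[\Lambda]$ with its {\em trivial} cyclotomic structure.
The category $\Perf(\B{S}[1/N])$ is a direct sum of copies of
${\rm Perf}(\B{S}[1/N])$ which $\Lambda$ permutes simply transitively. So its
$\THH$ is the module $\B{S}[1/N][\Lambda]$, again with trivial structure.
The functor $\otimes_{\B{A}}$ commutes with shifts in each variable. It
therefore induces a map of cyclotomic $\B{S}[\Lambda]$-modules
\begin{equation}\label{eq:Pairing}
 \C{W}\otimes_{\B{S}[\Lambda]}\C{W}'\longrightarrow\B{S}[1/N][\Lambda].
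\end{equation}

Give $V$ and $V^*:=\Hom_{\B{F}_p}(V,\B{F}_p)$ the trivial cyclotomic
structure, and put
\[ Z:=\C{W}\otimes_{\B{S}[\Lambda]}V,\qquad
   Z':=\C{W}'\otimes_{\B{S}[\Lambda]}V^*. \]
These are cyclotomic $\B{F}_p$-modules. By (3), the mixed complex underlying
$Z$ is the one in the statement. The map \eqref{eq:Pairing} and the
evaluation $V\otimes_{\B{F}_p[\Lambda]}V^*\to\B{F}_p$ give a cyclotomic
pairing $Z\otimes_{\B{F}_p}Z'\to\B{F}_p$. It is perfect, because
Lemma~\ref{lem:Pairing} identifies $Z'$ with
\[ {\rm RHom}_{\B{F}_p[\Lambda]}(W(A),V^*)
   \simeq\big(W(A)\otimes_{\B{F}_p[\Lambda]}V\big)^*. \]

Let $x_1,\dots,x_h$ and $y_1,\dots,y_h$ be dual homogeneous bases of
$\pi_*Z$ and $\pi_*Z'$. The induced pairing of $\pi_*Z^{tC_p}$ with
$\pi_*Z'^{tC_p}$ is bilinear over $\pi_*\B{F}_p^{tC_p}$. By (1) and (2) it
satisfies
\[ (\varphi x_i,\varphi y_j)=\varphi\big((x_i,y_j)\big)=\delta_{ij}. \]
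Hence the $\varphi x_i$ generate a free $\pi_*\B{F}_p^{tC_p}$-module of rank
$h$. Now (2) and (4) give
\[ h\ \leq\ \dim\pi_0Z^{tC_p}\ \leq\
   \dim\pi_0Z^{t\B{T}}+\dim\pi_{-1}Z^{t\B{T}}. \]
The spectral sequence converging to $\pi_*Z^{t\B{T}}$ starts with
$(\pi_*Z)[u^{\pm1}]$, which has dimension $h$ in any two consecutive
degrees taken together. A nonzero differential would contradict the
inequality.
\end{proof}

\begin{theorem}\label{thm:Graded}
Let $A$ be a smooth and proper $\Lambda$-graded dg algebra over $k$. Then
$W(A)\otimes_{k[\Lambda]}V$ degenerates for every finite complex $V$ over
$k[\Lambda]$.
\end{theorem}

\begin{proof}
Suppose that $(A,V)$ is a counterexample. By Lemma~\ref{lem:Spread} it
descends to a finitely generated $\B{Q}$-subalgebra of $k$.
Lemmas~\ref{lem:Pairing} and~\ref{lem:Specialize}, applied at a suitable
closed point, give a counterexample over a number field. So assume that $k$
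is a number field.

Then $A$ is smooth and proper over $\B{Q}$, and $V$ is a finite complex over
$\B{Q}[\Lambda]$. Since $k$ is separable over $\B{Q}$, the mixed complexes
$W(A)$ formed over $\B{Q}$ and over $k$ are quasi-isomorphic, and
$W(A)\otimes_{k[\Lambda]}V$ is a retract of
$W(A)\otimes_{\B{Q}[\Lambda]}V$. So we may assume that $k=\B{Q}$.

Now $\B{Q}$ is the filtered colimit of the rings $\B{S}[1/N]$. For a suitable
$N$, the algebra $A$ descends to a smooth and proper graded algebra $\B{A}$
over $\B{S}[1/N]$, and $V$ descends to a finite complex $V_0$ over
$\B{Z}[1/N][\Lambda]$. By Lemma~\ref{lem:Specialize}, the perfect mixed
complex $W(\B{A}\otimes\B{Z})\otimes_{\B{Z}[1/N][\Lambda]}V_0$ fails to
degenerate modulo almost all primes. This contradicts
Lemma~\ref{lem:Frobenius}.
\end{proof}

For a character $\lambda\colon\Lambda\to k^\times$ let $k_\lambda$ be the
corresponding one dimensional $k[\Lambda]$-module.

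\begin{theorem}\label{thm:Weights}
Assume that $\Lambda$ is free and that $A$ is as in
Theorem~\ref{thm:Graded}. Then
$\C{P}^\Lambda(A)_\mu\otimes_{k[\Lambda]}k_\lambda$ is acyclic for every
character $\lambda$ and every $\mu\neq0$.
\end{theorem}

\begin{proof}
In the Hochschild complex of a para-cyclic module the operator
$1-\tau^{n+1}$ is null-homotopic \cite{GJ}. Here it is the scalar
$1-\lambda(\mu)$. So we may assume that $\lambda$ is a character of
$\Lambda':=\Lambda/\B{Z}\mu$.

Regard $A$ as a $\Lambda'$-graded algebra. The complex $W(A)$ for this
grading is
\[ W'=\bigoplus_{m\in\B{Z}}W'_m,\qquad
   W'_m:=\C{P}^\Lambda(A)_{m\mu}\otimes_{k[\Lambda]}k[\Lambda']. \]
By Theorem~\ref{thm:Graded}, $B$ acts by zero on $H_*(W')$. Choose a
homomorphism $\ell\colon\Lambda\to\B{Z}$ with $\ell(\mu)\neq0$.
Multiplication by $\ell(\nu)$ on $A_\nu$ is a derivation $D$ of the dg
category $\tilde A$ attached to the $\Lambda'$-grading. By the Cartan
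homotopy formula \cite{Get}, its action on the Hochschild homology
$H_*(W')$ is, up to sign, the graded commutator of $B$ with the contraction
by $D$. So this action is zero. But on $W'_1$ it is multiplication by
$\ell(\mu)$. Hence $W'_1$ is acyclic. It is K-projective over
$k[\Lambda']$, so it is contractible and remains acyclic after tensoring
with $k_\lambda$.
\end{proof}

\section{Approximation of the universal complex by coinvariants}
\label{sec:Approximation}

Let $\Lambda$ be free and let $\pi\colon H\to k[\Lambda]$ be a morphism of
Hopf algebras. Through $\pi$ every $H$-comodule is $\Lambda$-graded and
every $k_\lambda$ is an $H$-module. The algebra $H$ is the sum of the
subspaces $H_{\alpha,\beta}$ of left weight $\alpha$ and right weight
$\beta$, and $\pi$ kills those with $\alpha\neq\beta$. In a right AYD module
we have $Y_\mu H_{\alpha,\beta}\subseteq Y_{\mu-\alpha+\beta}$. Therefore
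$Y\otimes_Hk[\Lambda]$ and $Y\otimes_Hk_\lambda$ inherit the weight grading
of $Y$. With this grading
\begin{equation}\label{eq:Restrict}
 \C{P}(A)\otimes_Hk[\Lambda]=\C{P}^\Lambda(A),
\end{equation}
and $Q(k)\otimes_Hk[\Lambda]$ is concentrated in weight zero.

\begin{definition}\label{defn:Detecting}
We call $\pi$ a {\em detecting torus} if the following conditions hold.
\begin{enumerate}
\item[(i)] The map $\pi\colon R\to k[\Lambda]$ is a split monomorphism of
$R$-modules. In particular $R$ is commutative.
\item[(ii)] For every simple right AYD module $L$ with $L^\co=0$ there are a
character $\lambda$ and a weight $\mu\neq0$ with
$(L\otimes_Hk_\lambda)_\mu\neq0$.
\end{enumerate}
\end{definition}

In the rest of this section $H$ has a detecting torus, and $A$ is a dg
$H$-comodule algebra which is smooth and proper as a dg algebra.

\begin{theorem}\label{thm:Approximation}
As a complex of right AYD modules, $\C{P}(A)$ is homotopy equivalent to a
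bounded below complex $\C{K}$ whose terms are finite direct sums of copies
of $Q(k)$.
\end{theorem}

\begin{proof}
We construct $\C{K}\to\C{P}(A)$ one degree at a time. Suppose we have a
bounded complex $\C{K}_{<j}$ of the required form, living in degrees less
than $j$, and a map $\C{K}_{<j}\to\C{P}(A)$ whose cone $X$ has no homology in
degrees less than $j$. By Lemma~\ref{lem:Perfect} we can start with
$\C{K}_{<j}=0$ for $j\ll0$.

Over $H$ the complex $X$ is perfect and K-projective. Hence $Y:=H_j(X)$ is a
finitely generated $H$-module and
\[ Y\otimes_Hk_\lambda=H_j(X\otimes_Hk_\lambda). \]
By \eqref{eq:Restrict} and Theorem~\ref{thm:Weights}, the right hand side is
concentrated in weight zero for every $\lambda$. The same then holds for
$L\otimes_Hk_\lambda$ whenever $L$ is a quotient of $Y$.

The subspace $Y^\co H$ is the sum of the images of all morphisms
$Q(k)\to Y$, so it is an AYD submodule. Taking coinvariants is exact, so
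$Y/Y^\co H$ and its quotients have no nonzero coinvariants. If $Y/Y^\co H$
were nonzero then, being finitely generated, it would have a simple AYD
quotient. This would contradict condition (ii).

Thus $Y$ is generated by finitely many coinvariant elements, say $r$ of
them. By cosemisimplicity they are represented by coinvariant cycles of
$X$. These cycles define the differential on $\C{K}_j:=Q(k)^{\oplus r}$ and
its map to $\C{P}(A)$. The new cone has no homology in degrees at most $j$.
In the limit we obtain a quasi-isomorphism $\C{K}\to\C{P}(A)$ between
K-projective complexes.
\end{proof}

\begin{theorem}\label{thm:Main}
Put $Z:=C(A,H_\ad)$, a mixed complex over $R$.
\begin{enumerate}
\item For every SAYD module $M$ the natural map
$Z\otimes_RM^\co\to C(A,M)$ is a quasi-isomorphism of mixed complexes.
\item The complex $(Z,b)$ is homotopy equivalent over $R$ to a finite
complex $P$.
\item The mixed complex $Z$ is split over $R$.
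\end{enumerate}
Consequently $C(A,M)$ degenerates for every SAYD module $M$, and there are
isomorphisms \eqref{eq:Intro} and \eqref{eq:Intro2} which are natural in $M$.
\end{theorem}

\begin{proof}
Consider the full subcategory of right AYD modules of the form $Y=Q(X)$. On
it we have two natural transformations of additive functors
\[ \br{Y,H_\ad}\otimes_RM^\co\xrightarrow{\ \alpha\ }\br{Y,M},\qquad
   \br{Y,H_\ad}\otimes_Rk[\Lambda]\xrightarrow{\ \beta\ }
   (Y\otimes_Hk[\Lambda])_0. \]
The first comes from the morphisms $H_\ad\to M$ given by the elements of
$M^\co$. The second is induced by $id\otimes\pi$. It lands in weight zero,
because applying $id\otimes\pi\otimes\pi$ to the equation which defines
$X\cotens H_\ad$ gives
$x_{(0)}\otimes\pi(x_{(1)})\otimes\pi(h)=x\otimes1\otimes\pi(h)$.

By Lemma~\ref{lem:Bracket} we have $\br{Q(k),H_\ad}=R$ and
$\br{Q(k),M}=M^\co$. So $\alpha$ and $\beta$ are isomorphisms for $Y=Q(k)$,
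and hence for the complex $\C{K}$ of Theorem~\ref{thm:Approximation}.
Additive functors preserve homotopy equivalences. Using \eqref{eq:Bracket}
and \eqref{eq:Restrict} we conclude that
\[ \alpha\colon Z\otimes_RM^\co\longrightarrow C(A,M),\qquad
   \beta\colon Z\otimes_Rk[\Lambda]\longrightarrow W(A) \]
are homotopy equivalences of the underlying complexes, the second one over
$k[\Lambda]$. By naturality they come from morphisms of cyclic objects, so
they commute with $B$. This proves (1).

The complex $(Z,b)$ is homotopy equivalent to $K:=\br{\C{K},H_\ad}$, a
bounded below complex of finitely generated free $R$-modules. Through
$\beta$, the complex $K\otimes_Rk[\Lambda]$ is homotopy equivalent to a
finite complex, say one which vanishes above degree $d$. By condition (i),
for every $R$-module $N$ the complex $K\otimes_RN$ is a retract of
\[ (K\otimes_Rk[\Lambda])\otimes_{k[\Lambda]}(k[\Lambda]\otimes_RN), \]
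so it has no homology above degree $d$. Hence the cokernel of
$K_{d+1}\to K_d$ is flat. It is finitely presented, and therefore
projective. The truncation of $K$ at degree $d$ is the complex $P$ in (2).

Let $V$ be a finite complex over $R$. By condition (i) the mixed complex
$Z\otimes_RV$ is a retract of $Z\otimes_Rk[\Lambda]\otimes_RV$. The map
$\beta$ gives a quasi-isomorphism from the latter to
\[ W(A)\otimes_{k[\Lambda]}(k[\Lambda]\otimes_RV), \]
which degenerates by Theorem~\ref{thm:Graded}. Now (3) follows from
Lemma~\ref{lem:Split}.

A splitting of $Z$ splits $Z\otimes_RM^\co$, naturally in $M$. The homology
of this complex is that of $P\otimes_RM^\co$, and so it is bounded. Together
with (1) this gives the last assertions.
\end{proof}

\section{The Hopf cyclic theory of classical and quantum groups}
\label{sec:Examples}

In this section $k$ is algebraically closed, $G$ is a connected reductive
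group over $k$ with maximal torus $T$, and $\Lambda$ is the character
lattice of $T$. For quantum groups we take $k=\B{C}$, $G$ semisimple and
$q>0$, $q\neq1$. In both cases $H$ is cosemisimple and restriction to the
torus is a Hopf algebra map $\pi\colon H\to k[\Lambda]$. The characters of
the simple comodules form a basis of $R$, and $\pi$ takes them to the Weyl
characters. So $\pi$ identifies $R$ with the invariants of the Weyl group in
$k[\Lambda]$. Averaging over the Weyl group proves condition (i) of
Definition~\ref{defn:Detecting}.

\subsection{Reductive groups}

\begin{lemma}\label{lem:Classical}
If the derived group of $G$ is simply connected then $\pi$ is a detecting
torus of $\C{O}(G)$.
\end{lemma}

\begin{proof}
A right AYD module is a quasi-coherent sheaf on $G$ which is equivariant
for conjugation. A simple one $L$ is generated by a finite dimensional
subcomodule, so it is coherent. Its support contains a closed conjugacy
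class, that is, the class of some $t\in T$. The restriction of $L$ to this
class is a nonzero quotient of $L$, and so it equals $L$. Thus $L$ is the
homogeneous bundle attached to an irreducible representation
$E=L\otimes_Hk_t$ of the centralizer $G_t$, and $L^\co=E^{G_t}$. By
Steinberg's theorem \cite{Ste}, $G_t$ is connected. It is reductive with
maximal torus $T$. If $L^\co=0$ then $E$ is nontrivial, and therefore it has
a nonzero weight.
\end{proof}

\subsection{Quantum groups}

Let $G$ be simply connected and $H=\C{O}_q(G)$. This Hopf algebra is
noetherian and coquasitriangular \cite{BG,VY}. It has a character $\chi$
which factors through $\pi$ and satisfies
$S^2(h)=\chi^{-1}(h_{(1)})h_{(2)}\chi(h_{(3)})$. For a right AYD module $Y$ put
\begin{equation}\label{eq:YD}
 h\cdot y:=yS(h_{(1)})\chi(h_{(2)}),\qquad
 y\longmapsto S^{-1}(y_{(1)})\otimes y_{(0)}.
\end{equation}
Since $S^{-1}(h_{(1)})\chi(h_{(2)})=\chi(h_{(1)})S(h_{(2)})$, this left action
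and left coaction satisfy the ordinary Yetter--Drinfeld condition. We
obtain an equivalence between right AYD modules and left Yetter--Drinfeld
modules which preserves coinvariants and reverses weights. Such a module is
called {\em admissible} if every simple comodule has finite multiplicity in
it. The following fact is standard, and we include a proof.

\begin{lemma}\label{lem:Admissible}
Every simple Yetter--Drinfeld module $L$ over $\C{O}_q(G)$ is admissible.
\end{lemma}

\begin{proof}
We keep the letter $Q$ for the left adjoint of the forgetful functor to
comodules. Let $X$ be a finite dimensional comodule. The coquasitriangular
structure makes $X$ a Yetter--Drinfeld module, which has a dual $X^\vee$.
As the forgetful functor is monoidal, adjunction gives
$X\otimes Q(X')\cong Q(X\otimes X')$ for every comodule $X'$. In particular
$R=\End(Q(k))$ maps to the algebra $E:=\End(Q(X))$, and
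\[ E\cong\Hom\big(Q(k),Q(X^\vee\otimes X)\big) \]
as right $R$-modules. The object $Q(X^\vee\otimes X)$ is noetherian because
$H$ is, and $Q(k)$ is finitely generated and projective. Hence $E$ is a
finitely generated module over the commutative affine algebra $R$. It is
therefore an affine algebra satisfying a polynomial identity, and its
simple modules are finite dimensional \cite[Chapter 13]{MR}. Finally, the
space $\Hom^H(X,L)=\Hom(Q(X),L)$ is zero or a simple $E$-module.
\end{proof}

Let $\mu\in\Lambda$ and let $\nu$ be a character of $H$ which factors through
$\pi$. The {\em principal series module} with these parameters is
\[ I(\mu,\nu):=\{\xi\in H:\ \xi_{(1)}\otimes\pi(\xi_{(2)})=\xi\otimes e^\mu\}, \]
with coaction $\Delta$ and action
$h\cdot\xi=\nu(h_{(2)})h_{(1)}\xi S(h_{(3)})$. The simple comodule of extremal
weight $\mu$ occurs in it exactly once. Let $L(\mu,\nu)$ be the simple
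subquotient which contains that comodule. We use the classification of
Harish-Chandra modules for complex quantum groups, due to Joseph and
Letzter \cite{JL}, in the form given in \cite[Chapter 6]{VY}:
\begin{quote}
Every simple admissible Yetter--Drinfeld module over $\C{O}_q(G)$ is
isomorphic to some $L(\mu,\nu)$. The parameters can be chosen so that
$L(\mu,\nu)$ is a submodule of $I(\mu,\nu)$.
\end{quote}

\begin{lemma}\label{lem:Quantum}
If $G$ is simply connected then $\pi$ is a detecting torus of $\C{O}_q(G)$.
\end{lemma}

\begin{proof}
Let $L$ be simple with $L^\co=0$. By Lemma~\ref{lem:Admissible} and the
classification we may assume $L=L(\mu,\nu)\subseteq I(\mu,\nu)$. We have
$\mu\neq0$, since $L(0,\nu)$ contains the trivial comodule. Restrict the
counit $\varepsilon$ to $L$. It is nonzero, because $L$ is a left coideal and
$\xi=\xi_{(1)}\varepsilon(\xi_{(2)})$. It vanishes in all weights other than
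$\mu$, and $\varepsilon(h\cdot\xi)=\nu(h)\varepsilon(\xi)$. Under
\eqref{eq:YD} it becomes a nonzero functional on
$(L\otimes_Hk_\lambda)_{-\mu}$, where $\lambda=\chi\nu^{-1}$.
\end{proof}

\subsection{Degeneration with arbitrary coefficients}

\begin{theorem}\label{thm:Final}
Let $H$ be $\C{O}(G)$ for a connected reductive group $G$, or $\C{O}_q(G)$ for
a connected complex semisimple group $G$ and $q>0$. Let $A$ be a dg
$H$-comodule algebra which is smooth and proper as a dg algebra. Then for
every SAYD module $M$ the mixed complex $C(A,M)$ has bounded homology and
degenerates. In particular \eqref{eq:Intro} holds.
\end{theorem}

\begin{proof}
Choose a central isogeny $\tilde G\to G$ such that $\tilde G$ is connected
with simply connected derived group, and let $\tilde H$ be the corresponding
Hopf algebra. By Lemmas~\ref{lem:Classical} and~\ref{lem:Quantum},
Theorem~\ref{thm:Main} applies to $\tilde H$. The algebra $\tilde H$ is graded
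by the characters $\gamma$ of the kernel of the isogeny. Each component
$\tilde H_\gamma$ is a subcoalgebra, and $\tilde H_0=H$.

Give $\tilde M:=\tilde H\otimes_HM$ the left regular action and the coaction
\[ h\otimes m\longmapsto
   h_{(1)}m_{(-1)}S^{-1}(h_{(3)})\otimes(h_{(2)}\otimes m_{(0)}). \]
The AYD condition on $M$ shows that this is well defined, and $\tilde M$ is
an AYD module over $\tilde H$. It is stable, since
\[ h_{(1)}m_{(-1)}S^{-1}(h_{(3)})h_{(2)}\otimes m_{(0)}
   =hm_{(-1)}\otimes m_{(0)}=h\otimes m. \]
The summands $\tilde H_\gamma\otimes_HM$ of $\tilde M$ are subcomodules and
$H$-submodules. As the coaction of $A$ takes values in $A\otimes H$, they
decompose $C_\bullet(A,\tilde M)$ into a direct sum of cyclic objects. The
summand with $\gamma=0$ is $C_\bullet(A,M)$. So $C(A,M)$ is a retract of a
degenerate mixed complex with bounded homology.
\end{proof}

For $H=\C{O}(G)$ and $M=H_\ad$ the complex $C(A,M)$ is the algebraic form of
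the equivariant cyclic complex of \cite{BlG}. For one dimensional $M$ the
coefficient is a modular pair in involution in the sense of Connes and
Moscovici.

\subsection{Twisted Hochschild and cyclic homology}

Let a linear algebraic group act rationally on a smooth and proper dg
algebra $A$. For an element $g$ of the group, the homology
$HH_*(A,g)$ of $\C{P}(A)\otimes_Hk_g$ is the Hochschild homology of $A$
twisted by $g$. Here $H$ is the algebra of functions on the group; the
definition of $\C{P}(A)$ does not need cosemisimplicity. The $g$-invariant
chains form the twisted cyclic complex of Kustermans, Murphy and Tuset
\cite{KMT}.

\begin{theorem}
\begin{enumerate}
\item If $g$ is semisimple then the twisted cyclic complex of $(A,g)$
degenerates.
\item If the group is connected and reductive, and $g_s$ is the semisimple
part of $g$, then $HH_*(A,g)\cong HH_*(A,g_s)$. In particular
$HH_*(A,g)\cong HH_*(A)$ for every unipotent $g$.
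\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\Lambda$ be the character group of the Zariski closure of the
subgroup generated by $g$. Then $g$ is an injective character of $\Lambda$,
so the $g$-invariant chains are those of weight zero. The twisted cyclic
complex is therefore $W(A)\otimes_{k[\Lambda]}k_g$. Apply
Theorem~\ref{thm:Graded} to a finite projective resolution of $k_g$.

For (2), we lift $g$ to a cover of the group with simply connected derived
group. The differentials of the complex $\C{K}$ in
Theorem~\ref{thm:Approximation} are matrices with entries in $R$. The
elements of $R$ are class functions, so they take the same values at $g$
and $g_s$. Hence $\C{K}\otimes_Hk_g\cong\C{K}\otimes_Hk_{g_s}$.
\end{proof}

\begin{remark}
For a smooth projective variety, $HH_*(A,g)$ is the cohomology of the
structure sheaf of the derived fixed locus of $g$. Part (2) is thus a
noncommutative analogue of the theorem of Carrell and Lieberman \cite{CL},
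which recovers the Hodge cohomology of a variety from the zeros of a vector
field.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BlG} J.~Block and E.~Getzler, {\em Equivariant cyclic homology and
equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem{BG} K.~A. Brown and K.~R. Goodearl, {\em Lectures on algebraic
quantum groups}, Birkh\"auser, 2002.

\bibitem{CL} J.~B. Carrell and D.~I. Lieberman, {\em Holomorphic vector
fields and Kaehler manifolds}, Invent. Math. 21 (1973).

\bibitem{CM} A.~Connes and H.~Moscovici, {\em Hopf algebras, cyclic
cohomology and the transverse index theorem}, Comm. Math. Phys. 198 (1998).

\bibitem{DN} J.-M. Drezet and M.~S. Narasimhan, {\em Groupe de Picard des
vari\'et\'es de modules de fibr\'es semi-stables sur les courbes
alg\'ebriques}, Invent. Math. 97 (1989).

\bibitem{Efi} A.~I. Efimov, {\em Categorical smooth compactifications and
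generalized Hodge-to-de Rham degeneration}, arXiv:1805.09283.

\bibitem{Get} E.~Getzler, {\em Cartan homotopy formulas and the Gauss--Manin
connection in cyclic homology}, Israel Math. Conf. Proc. 7 (1993).

\bibitem{GJ} E.~Getzler and J.~D.~S. Jones, {\em The cyclic homology of
crossed product algebras}, J. Reine Angew. Math. 445 (1993).

\bibitem{HKRS} P.~M. Hajac, M.~Khalkhali, B.~Rangipour and Y.~Sommerh\"auser,
{\em Hopf-cyclic homology and cohomology with coefficients},
arXiv:math/0306288.

\bibitem{HLP} D.~Halpern-Leistner and D.~Pomerleano, {\em Equivariant Hodge
theory and noncommutative geometry}, Geom. Topol. 24 (2020).

\bibitem{Hoy} M.~Hoyois, {\em The fixed points of the circle action on
Hochschild homology}, arXiv:1506.07123.

\bibitem{JL} A.~Joseph and G.~Letzter, {\em Verma module annihilators for
quantized enveloping algebras}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

\bibitem{Kal1} D.~Kaledin, {\em Non-commutative Hodge-to-de Rham degeneration
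via the method of Deligne--Illusie}, arXiv:math/0611623.

\bibitem{Kal2} D.~Kaledin, {\em Spectral sequences for cyclic homology},
arXiv:1601.00637.

\bibitem{KKM} D.~Kaledin, A.~Konovalov and K.~Magidson, {\em Spectral algebras
and non-commutative Hodge-to-de Rham degeneration}, arXiv:1906.09518.

\bibitem{Kay} A.~Kaygun, {\em The universal Hopf-cyclic theory},
J. Noncommut. Geom. 2 (2008).

\bibitem{KK1} A.~Kaygun and M.~Khalkhali, {\em Excision in Hopf cyclic
homology}, arXiv:math/0511026.

\bibitem{KK2} A.~Kaygun and M.~Khalkhali, {\em Bivariant Hopf cyclic
cohomology}, arXiv:math/0606341.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, {\em Notes on $A_\infty$-algebras,
$A_\infty$-categories and non-commutative geometry. I}, arXiv:math/0606241.

\bibitem{KMT} J.~Kustermans, G.~J. Murphy and L.~Tuset, {\em Differential
calculi over quantum groups and twisted cyclic cocycles}, J. Geom. Phys. 44
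(2003).

\bibitem{Lur} J.~Lurie, {\em Higher algebra}, 2017.

\bibitem{Mat} A.~Mathew, {\em Kaledin's degeneration theorem and topological
Hochschild homology}, arXiv:1710.09045.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, {\em Noncommutative Noetherian
rings}, Amer. Math. Soc., 2001.

\bibitem{NS} T.~Nikolaus and P.~Scholze, {\em On topological cyclic homology},
Acta Math. 221 (2018).

\bibitem{Sha} I.~Shapiro, {\em Some invariance properties of cyclic cohomology
with coefficients}, arXiv:1611.01425.

\bibitem{Shk} D.~Shklyarov, {\em Hirzebruch--Riemann--Roch-type formula for DG
algebras}, Proc. London Math. Soc. 106 (2013).

\bibitem{Ste} R.~Steinberg, {\em Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80 (1968).

\bibitem{Toe} B.~To\"en, {\em Anneaux de d\'efinition des dg-alg\`ebres propres
et lisses}, Bull. London Math. Soc. 40 (2008).

\bibitem{Voi} C.~Voigt, {\em Equivariant cyclic homology for quantum groups},
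arXiv:math/0601725.

\bibitem{VY} C.~Voigt and R.~Yuncken, {\em Complex semisimple quantum groups
and representation theory}, Lecture Notes in Math. 2264, Springer, 2020.

\end{thebibliography}

\end{document}
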